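\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\hd}{\widehat{d}}

\begin{document}

\title{\bf Low-Distortion Clustering with Few Queries: A Greedy Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ agents lie in an unknown metric space and that each of them
ranks all agents by distance. Burkhardt et al.\ (AAAI 2024) proved that these
rankings, together with $O(k^4\log^5 n)$ distance queries, allow a randomized
algorithm to achieve constant expected distortion for $(k,z)$-clustering. Their
proof, like the later one by Pulyassary and Swamy for $k$-median, simulates
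adaptive sampling.

We give a short and elementary proof that uses no sampling. The algorithm
repeatedly removes a small ball containing a $1/(2k)$ fraction of the remaining
agents, and it finds this ball by querying a hitting set of the tops of the
rankings. It is deterministic, makes $O(k^2\log^2 n)$ queries, returns exactly
$k$ centers, and has distortion at most $18$. With a larger constant, it runs in
polynomial time. The same proof covers every monotone symmetric norm of the
agents' costs.
\end{abstract}

\section{Introduction}

Consider a population that has to choose $k$ of its members as representatives.
A standard model places the members in a metric space and charges each of them
the distance to the nearest representative. People can usually say which of two
candidates suits them better, but find it much harder to say by how much. An
algorithm should therefore rely on rankings and ask for few actual distances.
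Its \emph{distortion} is the worst-case ratio between the cost of its choice and
the cost of the best choice.

For a single representative and the sum of distances, rankings alone give
distortion $3$~\cite{GHS20}. For several representatives, the usual objective is
that of $(k,z)$-clustering,
\[
  \Big(\sum_{x\in X}\min_{c\in C} d(x,c)^z\Big)^{1/z},
\]
which includes $k$-median ($z=1$) and $k$-center ($z=\infty$). Here rankings
alone give no finite distortion once $k\ge 3$; see~\cite{PS25}. The main theorem
of Burkhardt, Caragiannis, Fehrs, Russo, Schwiegelshohn, and
Shyam~\cite[Theorem~4.4]{BCFRSS24} shows that very little additional information
is needed: a randomized algorithm attains expected distortion $O(1)$ for
$(k,z)$-clustering with $O(k^4\log^5 n)$ queries in total.

Their proof has many parts. It starts from a $k$-center solution and estimates
the costs of rings around the current centers in order to imitate the
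$k$-means++ distribution. It then combines a generalization of the key lemma of
$k$-means++~\cite{AV07} with a classification of the optimal clusters (covered
or uncovered, heavy or light) to obtain a recurrence for the expected cost.
Finally, it reduces the number of centers to $k$. This suggests the following
question.

\begin{question}
Is there a direct argument that $\mathrm{poly}(k,\log n)$ queries suffice for
constant distortion?
\end{question}

\subsection{Our Results}

We give such an argument. It yields a deterministic algorithm that makes
$O(k^2\log^2 n)$ queries and has distortion at most $18$ for every
$z\in[1,\infty]$ (Theorem~\ref{thm:main}), which implies the theorem of
Burkhardt et al. The proof uses only counting and the triangle inequality. It
needs no initial solution, no estimate of the optimum, and no probability. As
in~\cite{BCFRSS24}, polynomial running time is obtained by ending with a known
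full-information approximation algorithm.

The queries do not depend on the objective, and the proof applies verbatim to
every monotone symmetric norm. In particular, it covers ordered $k$-median. This
answers a question from~\cite{BCFRSS24} that was partly answered in~\cite{PS25}.
We do not revisit the other results of~\cite{BCFRSS24}, namely the sharper
bounds for $k$-center, the zero-query bicriteria algorithms, and the lower
bounds.

\subsection{Related Work}

\paragraph{Ordinal Preferences and Distortion}
Distortion goes back to Procaccia and Rosenschein~\cite{PR06}, and its metric
version to Anshelevich et al.~\cite{ABEPS18}. Besides~\cite{BCFRSS24}, the work
closest to ours is by Pulyassary and Swamy~\cite{PS25}. For the sum of the
$\ell$ largest costs, which includes $k$-median, they obtain constant distortion
with a query bound that already matches ours up to a logarithmic factor. Their
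mechanism is randomized. It computes a coarse estimate of the optimum, locates
rings by binary search, and runs a modified form of adaptive sampling. In the
full-information setting, they have since extended adaptive sampling to all
monotone symmetric norms~\cite{PS26}. Deterministic algorithms with few queries
are known for $k$-center~\cite{BCFRSS24}, for fair $k$-center~\cite{GGTT26}, and
for committee election on the line~\cite{FGP24}. We are not aware of an earlier
one with constant distortion and $\mathrm{poly}(k,\log n)$ queries for
$k$-median in general metrics.

\paragraph{Clustering}
Our ingredients are classical. Repeatedly removing an approximately smallest
ball with a prescribed number of points is the quorum clustering of Carmi et
al.~\cite{CDHKS05}. Removing a fixed fraction of the points, and charging the
radius to points that are expensive in the optimum, is the idea behind the
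successive sampling of Mettu and Plaxton~\cite{MP04}. That method has also been
used with oracles that compare arbitrary pairs of distances~\cite{REGS26}. Kumar
and Kleinberg~\cite{KK06} showed that $O(k\log n)$ centers can be good for all
$\ell_z$-norms at once. The greedy hitting set bound is standard~\cite{L75}, and
Aingworth et al.~\cite{ACIM99} used hitting sets of nearest-neighbor lists to
estimate distances. Solving a clustering problem through a small set of
representatives follows Guha et al.~\cite{GMMO00}. Our contribution is to
observe that rankings supply exactly the information needed to combine these
ideas with few queries.

\section{Preliminaries}

Throughout, $(X,d)$ is a metric space with $n\ge2$ points, and $1\le k\le n$.
For every $x\in X$, the algorithm is given a ranking $\pi_x$ that lists $X$ in
nondecreasing order of distance from $x$, with ties broken arbitrarily. A
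\emph{query} reveals $d(x,y)$ for one pair $x,y$. We write
$d(x,C)=\min_{c\in C}d(x,c)$.

A norm on $\mathbb{R}^n$ is \emph{symmetric} if it is invariant under permuting
coordinates. It is \emph{monotone} if $\|v\|\le\|w\|$ whenever $0\le v\le w$
coordinatewise.

\begin{defn}
Fix a monotone symmetric norm $\|\cdot\|$. The \emph{cost} of a set of centers
$C\subseteq X$ and the \emph{optimal cost} are
\[
  \phi_C(d)=\big\|(d(x,C))_{x\in X}\big\|
  \qquad\text{and}\qquad
  \phi_\OPT(d)=\min_{C\subseteq X,\ |C|=k}\phi_C(d).
\]
A deterministic algorithm has \emph{distortion} at most $D$ if, for every metric
$d$ and all rankings consistent with it, it returns a set $C$ of $k$ centers
with $\phi_C(d)\le D\cdot\phi_\OPT(d)$.
\end{defn}

The $(k,z)$-clustering problem is the case of the $\ell_z$-norm. Ordered
$k$-median is the case $\|v\|=\sum_i w_i|v|_{(i)}$, where $|v|_{(i)}$ is the
$i$-th largest absolute value of an entry and the weights $w_i$ are nonnegative,
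nonincreasing, and not all zero.

\section{Algorithms for $(k,z)$-Clustering}

We first prove the bound on queries and distortion, and then discuss the running
time.

\subsection{$18$-Distortion Algorithm with $O(k^2\log^2 n)$ Queries}

Suppose we want a smallest ball that contains $m$ points. The rankings tell us
the \emph{members} of all $n$ candidate balls for free, but each \emph{radius}
costs a query. Now, recentering a ball at one of its members at most doubles its
radius. It is therefore enough to query a set of points that meets every
candidate ball, and the rankings suffice to find such a set.

\begin{thm}\label{thm:main}
For every monotone symmetric norm, and in particular for $(k,z)$-clustering with
any $z\in[1,\infty]$, a deterministic algorithm achieves distortion at most $18$
with $O(k^2\log^2 n)$ queries.
\end{thm}

\paragraph{Algorithm.}
Every point $x$ receives a representative $s(x)$ and a radius $\rho(x)$. Start
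with $U=X$, and repeat the following round until $U$ is empty.
\begin{enumerate}
\item Let $m=\lceil |U|/(2k)\rceil$. For every $x\in X$, including those outside
$U$, let $B_x$ consist of the $m$ points of $U$ that come first in $\pi_x$.
Write $r_x$ for the (unknown) distance from $x$ to the last of them.
\item Start with $H=\emptyset$, and call $x\in X$ \emph{missed} if
$B_x\cap H=\emptyset$. While there is a missed point, add to $H$ a point of $U$
that lies in $B_x$ for the largest number of missed $x$.
\item Query $r_w$ for every $w\in H$, and let $h\in H$ have the smallest value.
\item Set $s(x)=h$ and $\rho(x)=r_h$ for all $x\in B_h$, and remove $B_h$ from
$U$.
\end{enumerate}
After the last round, query all distances between representatives. This
determines the function
\[
  \hd(x,y)=\rho(x)+d\big(s(x),s(y)\big)+\rho(y)\quad\text{for }x\ne y,
  \qquad \hd(x,x)=0.
\]
Return a set $C$ of $k$ centers that minimizes $\phi_C(\hd)$.

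\paragraph{Analysis.}
There are three lemmas. The first counts the queries, the second shows that the
radii are small, and the third shows that $\hd$ can stand in for $d$. Fix an
optimal set of centers $C^*$ for $d$.

\begin{lemma}\label{lem:queries}
The algorithm makes at most $\frac32L^2$ queries, where
$L=\lfloor 2k\ln n\rfloor+1$.
\end{lemma}

\begin{proof}
Every $B_x$ contains at least a $1/(2k)$ fraction of $U$. Hence each round
removes at least this fraction of $U$. By averaging over $U$, each point added
in Step~2 also eliminates at least this fraction of the missed points. Since
$n(1-\frac1{2k})^L\le ne^{-L/(2k)}<1$, there are at most $L$ rounds, and
$|H|\le L$ in each of them. Step~3 thus makes at most $L^2$ queries in total.
There is one representative per round, so at most $\binom L2$ further queries
follow.
\end{proof}

\begin{lemma}\label{lem:radii}
The vector $\rho=(\rho(x))_{x\in X}$ satisfies $\|\rho\|\le4\,\phi_\OPT(d)$.
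\end{lemma}

\begin{proof}
Let $\delta_1\ge\dots\ge\delta_n$ be the values $d(x,C^*)$ in sorted order.
Number the points $x_1,\dots,x_n$ in reverse order of removal, arbitrarily
within a round. We claim that
\begin{equation}\label{eq:key}
  \rho(x_j)\le 2\delta_{\lceil j/2\rceil}\qquad\text{for }j=1,\dots,n.
\end{equation}
Put $t=\delta_{\lceil j/2\rceil}$, and consider the round that removes $x_j$. At
its start, $|U|\ge j$. Fewer than $j/2$ points of $X$ are farther than $t$ from
$C^*$, so at least half of $U$ is within distance $t$ of $C^*$. One of the $k$
centers $c\in C^*$ therefore has at least $\lceil|U|/(2k)\rceil=m$ points of $U$
within distance $t$, that is, $r_c\le t$. By Step~2, there is a point
$w\in H\cap B_c$. All $m$ points of $B_c$ are within distance $2t$ of $w$, so
$r_w\le2t$. Hence $\rho(x_j)=r_h\le r_w\le 2t$, which is~\eqref{eq:key}.

Write the vector
$(\delta_{\lceil j/2\rceil})_{j=1}^n=(\delta_1,\delta_1,\delta_2,\delta_2,\dots)$
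as the sum of its odd-indexed and its even-indexed part. Each part arises from
$(\delta_1,\dots,\delta_n)$ by setting some entries to zero and permuting, so it
has norm at most $\phi_\OPT(d)$. The lemma now follows from~\eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:proxy}
The function $\hd$ is a metric with $\hd\ge d$ and
$\phi_\OPT(\hd)\le2\,\phi_\OPT(d)+4\|\rho\|$.
\end{lemma}

\begin{proof}
Step~4 ensures $d(x,s(x))\le\rho(x)$, so the triangle inequality gives
\begin{equation}\label{eq:sandwich}
  d(x,y)\le\hd(x,y)\le d(x,y)+2\rho(x)+2\rho(y).
\end{equation}
In particular, $\hd$ is positive on distinct points. It is symmetric, and it
inherits the triangle inequality from $d$ because $\rho\ge0$.

Partition $X$ into $k$ clusters by assigning each point to a nearest center of
$C^*$. From each cluster, pick a point that minimizes $g(x)=d(x,C^*)+2\rho(x)$.
If $x$ lies in the cluster of $c\in C^*$ and $y$ is the point picked there, then
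by~\eqref{eq:sandwich},
\[
  \hd(x,y)\le d(x,c)+d(c,y)+2\rho(x)+2\rho(y)=g(x)+g(y)\le2g(x).
\]
Under $\hd$, the $k$ picked points therefore cost at most
$2\|g\|\le2\,\phi_\OPT(d)+4\|\rho\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:queries} bounds the number of queries. By Lemmas~\ref{lem:proxy}
and~\ref{lem:radii}, the returned set $C$ satisfies
\[
  \phi_C(d)\le\phi_C(\hd)=\phi_\OPT(\hd)
  \le2\,\phi_\OPT(d)+4\|\rho\|\le18\,\phi_\OPT(d).\qedhere
\]
\end{proof}

\subsection{$O(1)$-Distortion Algorithm in Polynomial Time}

Computing $\hd$ takes polynomial time. What remains is an ordinary clustering
problem in the fully known metric space $(X,\hd)$. If we solve it with a
$\gamma$-approximation algorithm, the last display gives distortion at most
$18\gamma$, with the same queries.

Any full-information algorithm can be used here. For example, Chakrabarty and
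Swamy~\cite{CS19} give a polynomial-time algorithm that, for a finite metric
space, an integer $k$, and a monotone symmetric norm, finds $k$ centers whose
cost is within an absolute constant factor of the optimum. It accesses the norm
through an oracle that approximately maximizes linear functions over the unit
ball. Such an oracle is explicit for $\ell_z$-norms (by H\"older's inequality)
and for ordered norms. Hence $(k,z)$-clustering and ordered $k$-median admit
polynomial-time algorithms with $O(k^2\log^2n)$ queries whose distortion is
bounded independently of $n$, $k$, and the norm.

\section{Conclusion and Open Problems}

Two nested greedy procedures and $O(k^2\log^2n)$ queries produce a single metric
that can replace the unknown one for every monotone symmetric norm, at a loss of
a factor $18$.

For $k$-median, Burkhardt et al.~\cite{BCFRSS24} give a lower bound of
$\Omega(k+\log\log n)$ queries, so the right dependence on both parameters is
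not settled by our result. Do $O(k\log n)$ queries suffice in general metrics,
as they do on the line~\cite{FGP24}? We have also made no attempt to optimize
the constant. What is the smallest distortion attainable with
$\mathrm{poly}(k,\log n)$ queries?

\end{document}
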